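\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbf R}

\begin{document}

\title{Lieb's concavity theorem for products of\\ operator monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study concavity of $(A,B)\to\tr g(A)K^*h(B)K$, and its analogue in $k$ variables, for arbitrary positive operator monotone functions. A product of such functions is operator concave in an upward closed, open convex set as soon as its tenth power is concave as a numerical function. The exponent cannot in general be lowered to one, but it can for a large class of factors. In particular, for $0\le p_i\le1$ the function
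\[
\prod_{i=1}^k\Bigl(\frac{t_i}{t_i+\mu_i}\Bigr)^{p_i}
\quad\text{is operator concave exactly where}\quad
\sum_{i=1}^k\frac{p_i\mu_i}{2t_i+\mu_i}\le1 .
\]
The concavity theorems of Lieb and of Hansen are the two extreme cases.
\end{abstract}

\section{Introduction}

Let $g_1,\dots,g_k$ be positive functions of one variable, and consider the product
\begin{equation}\label{product}
f(t_1,\dots,t_k)=g_1(t_1)\cdots g_k(t_k)
\end{equation}
in a convex set $D\subseteq\R^k$. We write $\R_+=(0,\infty)$ and call $D$ upward closed if $D+\R_+^k\subseteq D$.

By a \emph{factor} we mean a positive, non-constant operator monotone function defined in a half-line $(a,\infty)$. A factor is smooth and has positive derivative. A positive function in such a half-line is operator monotone if and only if it is operator concave \cite[Theorem V.2.5]{bhatia}. Only factors and constants can therefore occur in an operator concave product with upward closed, open domain.

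\subsection{The functional calculus}

Hermitian matrices $A_1,\dots,A_k$ are in the domain of $f$ if $\sigma(A_1)\times\cdots\times\sigma(A_k)\subseteq D$, and in this case
\[
f(A_1,\dots,A_k)=g_1(A_1)\otimes\cdots\otimes g_k(A_k).
\]
The tuples of given orders $(n_1,\dots,n_k)$ in the domain form a convex set. If the above map is concave on this set, then $f$ is called matrix concave of order $(n_1,\dots,n_k)$. If this holds for all orders, then $f$ is operator concave. By \cite[Theorem 1.1]{hansen}, operator concavity of $g(t)h(s)$ amounts to concavity of
\[
(A,B)\to\tr g(A)K^*h(B)K
\]
for every matrix $K$.

\subsection{Numerical concavity}

We define the \emph{index} of a factor $g$ by
\begin{equation}\label{index}
r_g=\frac{(g')^2}{(g')^2-gg''},\qquad\text{so that}\qquad
\Bigl(\frac g{g'}\Bigr)'=\frac1{r_g}.
\end{equation}
It takes values in $(0,1]$, and the index of $t^p$ is the constant $p$.

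\begin{proposition}\label{scalar}
Let $f$ be a product of factors and let $c>0$. Then $f^c$ is concave in an open convex set if and only if
$c\,\bigl(r_{g_1}(t_1)+\cdots+r_{g_k}(t_k)\bigr)\le1$
throughout that set.
\end{proposition}

\begin{proof}
With $u_i=g_i'/g_i$ the Hessian of $f^c$ has the entries $cf^cu_iu_j(c-\delta_{ij}/r_{g_i})$. It is negative semi-definite if and only if $c(\sum x_i)^2\le\sum x_i^2/r_{g_i}$ for all $x\in\R^k$. The Cauchy--Schwarz inequality, with equality for $x_i=r_{g_i}$, gives the assertion.
\end{proof}

\subsection{Concavity statements}

Our first result applies to all factors. Its constants depend neither on the functions nor on the number of variables.

\begin{theorem}\label{general}
Let $f$ be a product of factors as in (\ref{product}).
\begin{enumerate}
\item[(i)] If $tg_i'(t)\le p_ig_i(t)$ in $\R_+$ and $p_1+\cdots+p_k\le1/10$, then $f$ is operator concave in $\R_+^k$.
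\item[(ii)] If $f^{10}$ is concave in an upward closed, open convex set $D$, then $f$ is operator concave in $D$.
\item[(iii)] A factor $g$ in $\R_+$ admits a factor $h$ such that $g(t)h(s)$ is operator concave in $\R_+^2$, if and only if $\sup_{t>0}tg'(t)/g(t)<1$.
\end{enumerate}
\end{theorem}

One would like (ii) to hold with $f$ in place of $f^{10}$. We show in the Appendix that this is false, and that no exponent works for bounded domains. We have not determined the best constants in (i) and (ii). For the following factors, however, nothing is lost.

\begin{definition}\label{class}
Let $\mathcal H$ be the smallest class of factors which contains the functions $t-a$ for $a\in\R$, and which together with $g$ contains
\[
\mu g,\qquad g^p,\qquad\frac g{g+\mu},\qquad g-\mu,\qquad\log g
\]
for $\mu>0$ and $0<p\le1$. The last two functions are restricted to the half-line where they are positive, provided that it is non-empty.
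\end{definition}

\begin{theorem}\label{exact}
A product $f$ of factors in $\mathcal H$ is operator concave in every convex set where
\[
r_{g_1}(t_1)+\cdots+r_{g_k}(t_k)\le1.
\]
Thus $f$ is operator concave in an open convex set if and only if it is concave there.
\end{theorem}

For $g_i(t)=t^{p_i}$ this is the theorem of Lieb \cite{lieb} in the tensor form of Ando \cite[Corollary 6.2]{ando}:
\begin{equation}\label{LA}
t_1^{p_1}\cdots t_k^{p_k}\text{ is operator concave in }\R_+^k
\text{ if }p_i\ge0\text{ and }\textstyle\sum p_i\le1.
\end{equation}
We use (\ref{LA}) in the proofs. For $g_i(t)=t/(t+\mu_i)$ we recover Hansen's theorem \cite[Theorem 3.5]{hansen}.

The later extensions of Lieb's theorem that we know of have a different scope. Hiai and Petz \cite[Theorem 2.1]{hiaipetz} classified the positive homogeneous operator concave functions of two variables, and the only products among these are products of powers. Hiai \cite{hiai} treated $\tr F(\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2})$ for positive maps $\Phi,\Psi$ and general outer functions $F$. Neumann and Yamashita \cite[Theorem 3.6]{neumann} replaced the inner powers by operator monotone functions, but they require $F(x)/x\to0$ at infinity, which excludes our case $F(x)=x$. The convex counterpart of our problem, for positive operator monotone decreasing functions, needs no growth condition, see Kirihata and Yamashita \cite{kirihata}.

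\section{Tensor products of concave functions}

In this section we reduce operator concavity of a product to a separate condition on each factor. For $0<r\le1$ and $a,b>0$ we put
\[
\kappa_r(a,b)=(ab)^r\,\frac{a^{1-r}-b^{1-r}}{a^r-b^r},\qquad\kappa_r(a,a)=\frac{1-r}r\,a.
\]
Then $\kappa_r\ge0$ and $\kappa_1=0$, while $\kappa_r(a,b)\kappa_{1-r}(a,b)=ab$ for $r<1$. For a positive definite matrix $\rho$ with eigenvalues $\rho_a$ and a Hermitian matrix $X$ we set
\[
Q_r(\rho,X)=\sum_{a,b}\kappa_r(\rho_a,\rho_b)|X_{ab}|^2,
\]
where the entries refer to an orthonormal basis of eigenvectors of $\rho$.

\begin{definition}
A pair $(X,Y)$ of Hermitian matrices has type $r$ if $\tr\rho Y\ge Q_r(\rho,X)$ for every positive definite $\rho$. The pair of a smooth curve $G(x)$ of positive definite matrices is given by
\[
X=G^{-1/2}G'G^{-1/2},\qquad Y=-G^{-1/2}G''G^{-1/2},
\]
evaluated at $x=0$. A factor $g$ has type $r$ in an interval $I$ if the pair of $g(A+xH)$ has type $r$ for all Hermitian matrices $A$ and $H$ with $\sigma(A)\subseteq I$.
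\end{definition}

Type $1$ just means that $Y\ge0$, and it follows from any other type. For $1\times1$ matrices $A=t$ and $H\ne0$ we have $Y/X^2=1/r_g(t)-1$.

\begin{lemma}\label{model}
Let $G$ be a curve with pair $(X,Y)$. Let $K$ be invertible and write $G(0)^{1/2}K=\rho^{r/2}U$ with $\rho$ positive definite and $U$ unitary. Then
\begin{equation}\label{second}
r\,\frac{d^2}{dx^2}\tr\bigl(K^*G(x)K\bigr)^{1/r}\Big|_{x=0}=Q_r(\rho,X)-\tr\rho Y.
\end{equation}
Furthermore, for any positive definite $\rho$ and Hermitian $X$ there is a Hermitian $H$ such that $(\rho+xH)^r$ has a pair $(X,Y^0)$ with $\tr\rho Y^0=Q_r(\rho,X)$.
\end{lemma}

\begin{proof}
The curve $W=UK^*GKU^*$ satisfies $W=\rho^r$, $W'=\rho^{r/2}X\rho^{r/2}$ and $W''=-\rho^{r/2}Y\rho^{r/2}$ at zero. The derivative of a matrix function is the Hadamard product with its matrix of divided differences \cite[Theorem V.3.3]{bhatia}, so
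\[
(\tr F(W))''=\tr F'(W)W''+\sum_{a,b}[\rho_a^r,\rho_b^r]_{F'}\,|W'_{ab}|^2 .
\]
For $F(w)=w^{1/r}$ this is (\ref{second}).

The first divided differences of $t^r$ are positive, so we can choose $H$ to produce any prescribed $X$. Now apply (\ref{second}) to $G=(\rho+xH)^r$ and $K=1$. The left-hand side vanishes.
\end{proof}

If the curves $G_i$ have the pairs $(X_i,Y_i)$, then $G_1\otimes\cdots\otimes G_k$ has the pair
\begin{equation}\label{pairproduct}
X=\sum_iX_i,\qquad Y=\sum_iY_i-2\sum_{i<j}X_iX_j,
\end{equation}
where each matrix acts in its own tensor factor. We call (\ref{pairproduct}) the product of the pairs. This product is associative.

\begin{theorem}\label{tensor}
\begin{enumerate}
\item[(a)] A product of pairs of types $r_1,\dots,r_k$ with sum $r\le1$ has type $r$.
\item[(b)] A pair has type $r<1$ if and only if its product with the pair of every curve $(B+xH)^{1-r}$, with $B$ positive definite and $H$ Hermitian, has type $1$.
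\end{enumerate}
\end{theorem}

\begin{proof}
We first show that the product $(X,Y)$ in (a) has type $1$. Let $\rho$ be positive definite on the tensor product, with partial traces $\rho^{(1)},\dots,\rho^{(k)}$. Lemma~\ref{model} provides curves $(\rho^{(i)}+xH_i)^{r_i}$ with pairs $(X_i,Y_i^0)$ such that
\[
\tr\rho^{(i)}Y_i^0=Q_{r_i}(\rho^{(i)},X_i)\le\tr\rho^{(i)}Y_i.
\]
The product $(X,Y^0)$ of these pairs satisfies $Y^0\ge0$ by (\ref{LA}). It has the same mixed terms $X_iX_j$ as $(X,Y)$. Hence $\tr\rho Y\ge\tr\rho Y^0\ge0$, and so $Y\ge0$.

Next we prove the sufficiency in (b). Let $(X,Y)$ be the pair, and let $\rho$ be positive definite with orthonormal eigenvectors $e_a$. We set
\[
\varphi=\sum_a\rho_a^{1/2}e_a\otimes e_a,\qquad
\hat X_{ab}=\frac{\kappa_r(\rho_a,\rho_b)}{(\rho_a\rho_b)^{1/2}}\,\overline{X_{ab}}.
\]
Then $((X\otimes\hat X)\varphi\mid\varphi)=Q_r(\rho,X)=Q_{1-r}(\rho,\hat X)$. By Lemma~\ref{model} some curve $(\rho+xH)^{1-r}$ has a pair $(\hat X,\hat Y)$ with $\tr\rho\hat Y=Q_r(\rho,X)$. The hypothesis gives
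\[
0\le\bigl((Y\otimes1+1\otimes\hat Y-2X\otimes\hat X)\varphi\mid\varphi\bigr)=\tr\rho Y-Q_r(\rho,X).
\]

Combined with (\ref{LA}), this shows that the pair of $(B+xH)^{1-r}$ has type $1-r$. The necessity in (b) now follows from the first step. To complete (a) when $r<1$, adjoin such a pair to the $k$ given ones, and use the first step followed by (b).
\end{proof}

\begin{corollary}\label{reduction}
If $g_i$ has type $r_i$ in $I_i$ and $r_1+\cdots+r_k\le1$, then the product (\ref{product}) is operator concave in $I_1\times\cdots\times I_k$. For a factor $g$ and an open interval $I$ the following are equivalent:
\begin{enumerate}
\item[(1)] $g$ has type $r$ in $I$.
\item[(2)] $g(t)s^{1-r}$ is operator concave in $I\times\R_+$.
\item[(3)] $A\to\tr(K^*g(A)K)^{1/r}$ is concave in matrices with spectrum in $I$, for every square matrix $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Concavity means that the second derivative along every line is at most zero. Apply Theorem~\ref{tensor} and (\ref{second}), and treat singular $K$ by continuity.
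\end{proof}

For $g(t)=t^r$ statement (3) is Epstein's theorem \cite{epstein}, which Carlen and Lieb \cite{carlenlieb} derived from Lieb's theorem by a variational formula. Up to normalization and a change of the variable $X$, the forms $Q_r$ are the Wigner--Yanase--Dyson metrics of Petz and Hasegawa \cite{petzhasegawa}.

\begin{lemma}\label{compress}
If $(X,Y)$ has type $r$ and $C$ is Hermitian with $C^2\le c$ for a number $c>0$, then $(CXC,\,c\,CYC)$ has type $r$.
\end{lemma}

\begin{proof}
We may assume $r<1$. The condition in Theorem~\ref{tensor}(b) reads $2X\otimes\hat X\le Y\otimes1+1\otimes\hat Y$, where $\hat Y\ge0$. Multiplying on both sides by the contraction $c^{-1/2}C\otimes1$, we see that $(CXC/c,\,CYC/c)$ also satisfies it. The assertion follows since $Q_r$ is quadratic in $X$.
\end{proof}

\section{New operator concave functions}

Let us call a factor $g$ \emph{exact} if it has type $r_g(\tau)$ in $[\tau,\infty)$ for every $\tau$ in its domain. By continuity it is enough to verify this in $(\tau,\infty)$.

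\begin{proposition}\label{operations}
Every function in $\mathcal H$ is exact.
\end{proposition}

\begin{proof}
The functions $t-a$ are exact, and multiplication by a positive constant changes neither pairs nor indices. Let $g$ be exact and let $\tilde g$ arise from one of the other four operations. We fix $\tau$ in the domain of $\tilde g$ and write $r=r_g(\tau)$ and $\tilde r=r_{\tilde g}(\tau)$. For $A\ge\tau$ we put $G=g(A)$, and we let $(X,Y)$ and $(\tilde X,\tilde Y)$ be the pairs of $g(A+xH)$ and $\tilde g(A+xH)$. If $a/b=e^{2u}$ with $u\ge0$, then $\kappa_r(a,b)=(ab)^{1/2}k_r(u)$, where
\[
k_r(u)=\frac{\sinh(1-r)u}{\sinh ru}=\sinh u\coth ru-\cosh u .
\]

\emph{The case $\tilde g=g^p$.} Here $\tilde r=pr$. The weighted geometric mean is increasing and jointly concave \cite{kuboando}. As in \cite[Proposition 2.1]{hansen} it follows that
\[
\bigl(g(t)s^{1-r}\bigr)^ps^{1-p}=g(t)^ps^{1-pr}
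\]
is operator concave in $(\tau,\infty)\times\R_+$, and Corollary~\ref{reduction} applies.

\emph{The case $\tilde g=g/(g+\mu)$.} Differentiating the resolvent twice we find
\[
\tilde X=CXC,\qquad\tilde Y=CYC+\frac2\mu\tilde XG\tilde X,\qquad C=(1+G/\mu)^{-1/2}.
\]
Put $w=g(\tau)/\mu$. The scalar case $A=\tau$ gives $1/\tilde r=1/r+w(1+1/r)$. In general $G/\mu\ge w$ and $C^2\le1/(1+w)$, so Lemma~\ref{compress} yields
\[
\tr\rho\tilde Y\ge(1+w)Q_r(\rho,\tilde X)+2w\tr\rho\tilde X^2 .
\]
The right-hand side is at least $Q_{\tilde r}(\rho,\tilde X)$, because
\begin{align*}
(1+w)k_r(u)+2w\cosh u&=k_r(u)+w(\sinh u\coth ru+\cosh u)\\
&\ge k_r(u)+\Bigl(\frac1{\tilde r}-\frac1r\Bigr)\frac{\sinh u}u\ \ge\ k_{\tilde r}(u).
\end{align*}
The first inequality uses $\coth y\ge1/y$. The second uses $\tilde r\le r$ and the fact that $\coth y-1/y$ is increasing.

\emph{The case $\tilde g=g-\mu$.} Now $\tilde X=CXC$ and $\tilde Y=CYC$ with $C=(1-\mu G^{-1})^{-1/2}$. Put $\theta=1-\mu/g(\tau)$. Then $1/\tilde r-1=\theta(1/r-1)$, and Lemma~\ref{compress} gives $\tr\rho\tilde Y\ge\theta Q_r(\rho,\tilde X)$. This suffices if $r=1$. Otherwise $r\le\tilde r<1$ and $k_{\tilde r}(0)=\theta k_r(0)$. Since $(\sinh y)/y$ is increasing, the quotient $k_r(u)/k_r(0)$ decreases with $r$. Hence $\theta k_r\ge k_{\tilde r}$.

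\emph{The case $\tilde g=\log g$.} The factors $(g^p-1)/p$ are exact by the preceding cases. As $p\to0$, their pairs and indices converge to those of $\log g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $(A_1,\dots,A_k)$ be in the domain and let $\tau_i$ be the least eigenvalue of $A_i$. Then $(\tau_1,\dots,\tau_k)$ lies in the given set, so $\sum r_{g_i}(\tau_i)\le1$. The pair of $g_i(A_i+xH_i)$ has type $r_{g_i}(\tau_i)$. By Theorem~\ref{tensor} the tensor product of these curves has negative semi-definite second derivative at zero. The last assertion of the theorem follows from Proposition~\ref{scalar}.
\end{proof}

The indices of $(t/(t+\mu))^p$ and $\log t$ are the convex functions $p\mu/(2t+\mu)$ and $1/(1+\log t)$. This gives the following two cases.

\begin{corollary}\label{family}
For $\mu_i>0$ and $0\le p_i\le1$ the function $\prod_i(t_i/(t_i+\mu_i))^{p_i}$ is operator concave in the convex set
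\[
\Bigl\{t\in\R_+^k\Bigm|\sum_{i=1}^k\frac{p_i\mu_i}{2t_i+\mu_i}\le1\Bigr\},
\]
and this set contains every open convex set in which the function is concave.
\end{corollary}

\begin{corollary}
For every $K$ the function $(A,B)\to\tr(\log A)K^*(\log B)K$ is concave in the domain $\{(t,s)\in(1,\infty)^2\mid\log t\,\log s\ge1\}$.
\end{corollary}

When all $p_i=1$, the set in Corollary~\ref{family} is the domain $D_k(\mu_1,\dots,\mu_k)$ of \cite[Definition 3.1]{hansen}. If instead we multiply by $\prod\mu_i^{p_i}$ and let all $\mu_i\to\infty$, we return to (\ref{LA}).

No other real exponents are possible. For $p<0$ the function $g(t)=(t/(t+\mu))^p$ is strictly convex. If $g$ is operator concave near a point $t_0$, then $-[t_0,z]_g$ extends to a Pick function \cite{bendat}, and it is therefore $O(1/y)$ at $z=-\mu+iy$ as $y\to0$. This forces $p\le1$.

\section{Arbitrary operator monotone factors}

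Throughout this section $g$ is a factor in $\R_+$ satisfying
\begin{equation}\label{growth}
tg'(t)\le p\,g(t)\qquad t>0
\end{equation}
for some $p\in(0,1)$. We shall estimate its type.

L\"owner's theorem \cite[Section V.4]{bhatia} gives $g(t)=g_0+\beta t+\int t\lambda(t+\lambda)^{-1}d\nu(\lambda)$, where $g_0,\beta\ge0$ and $\nu$ is a positive measure on $\R_+$ with $\int\lambda(1+\lambda)^{-1}d\nu<\infty$. By (\ref{growth}) we have $\beta=0$. Since $\nu$ is finite away from zero, it is the distribution of a non-increasing function $\lambda\colon\R_+\to[0,\infty)$ under Lebesgue measure. Thus
\[
g(t)=g_0+\int_0^\infty tP_y(t)\,dy,\qquad g'(t)=\int_0^\infty P_y(t)^2\,dy,\qquad
P_y(t)=\frac{\lambda(y)}{t+\lambda(y)}.
\]
Note that $P_y(t)$ is non-increasing in $y$ and that $tP_y=\lambda(y)(1-P_y)$. The advantage of the variable $y$ is that it can be dilated even if $\nu$ is singular.

\subsection{A Bessel inequality}

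We put $d=e^2$ and $\alpha=4p/(1-p)^2$. For integers $j$ we define
\[
\Delta_j(y,t)=P_{d^jy}(t)-P_{d^{j+1}y}(t),\qquad
w_j=(d^\alpha-1)\,d^{\alpha\max(j,0)}+p\,b_j,
\]
where $b_j=2(1+e^{-1})e^{-j}$ for $j\ge0$ and $b_j=2(1+e^{-1})e^{3|j|-1}$ for $j<0$.

\begin{lemma}\label{bessel}
For $t>0$ and any finitely supported complex sequence $(c_j)$,
\[
\int_0^\infty\Bigl|\sum_jc_j\Delta_j(y,t)\Bigr|^2\bigl(t+\lambda(y)\bigr)\,dy\le g(t)\sum_jw_j|c_j|^2 .
\]
\end{lemma}

\begin{proof}
The function $T(y)=g_0+\int_y^\infty\lambda(v)\,dv$ is finite for $y>0$. We claim that
\begin{equation}\label{tail}
y\lambda(y)\le\alpha T(y).
\end{equation}
Assume $\lambda(y)>0$ and choose $s>0$ with $P_y(s)=(1+p)/2$. By (\ref{growth}),
\[
0\le pg_0+\int_0^\infty sP_v(s)\bigl(p-P_v(s)\bigr)\,dv .
\]
For $v>y$ the integrand is at most $p\lambda(v)$. For $v<y$ it is at most its value at $y$, which is $-\lambda(y)(1-p)^2/4$. This proves (\ref{tail}). Thus $y^\alpha T(y)$ is non-decreasing, and since $T$ is non-increasing,
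\[
\int_{d^{-j-1}y}^{d^{-j}y}\lambda(v)\,dv\le(d^\alpha-1)T(d^{-j}y)\le(d^\alpha-1)\,d^{\alpha\max(j,0)}\,T(y).
\]

For $0<u<1$ let $y_u\in[0,\infty)$ be the length of the interval $\{y\mid P_y(t)>u\}$. Fubini's theorem gives
\[
\int_0^1T(y_u)\,du=g_0+\int_0^\infty\lambda(y)(1-P_y(t))\,dy=g(t)
\]
and
\[
\int_0^\infty\Delta_j\lambda\,dy=\int_0^1\!\int_{d^{-j-1}y_u}^{d^{-j}y_u}\lambda(v)\,dv\,du
\le(d^\alpha-1)\,d^{\alpha\max(j,0)}g(t).
\]
The $\Delta_j$ are non-negative with sum at most one, so $|\sum c_j\Delta_j|^2\le\sum|c_j|^2\Delta_j$. The part of the integral containing $\lambda(y)$ is therefore covered by the first term of $w_j$.

For the other part we use
\[
t\int_0^\infty\Delta_j^2\,dy\le t\int_0^\infty\bigl(P_{d^jy}^2-P_{d^{j+1}y}^2\bigr)dy
=(1-d^{-1})d^{-j}\,tg'(t)\le\varepsilon_jb_j\,p\,g(t),
\]
where $\varepsilon_j=\varepsilon_{-1-j}=\frac12(1-e^{-1})e^{-j}$ for $j\ge0$. These numbers have sum one, so $|\sum c_j\Delta_j|^2\le\sum|c_j|^2\Delta_j^2/\varepsilon_j$. This part is thus covered by the second term of $w_j$.
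\end{proof}

\begin{proposition}\label{split}
Let $(X,Y)$ be the pair of $g(A+xH)$, with $A$ positive definite. There are matrices $U_j$, $j\in\mathbf Z$, such that $\sum_jU_j^*U_j/w_j\le Y/2$ and
\begin{equation}\label{decomposition}
(d^n-1)X=d^n\sum_{j=0}^{n-1}U_j+\sum_{j=-n}^{-1}U_j^*\qquad n=1,2,\dots
\end{equation}
\end{proposition}

\begin{proof}
Write $P_y=P_y(A)$ and $H_0=g(A)^{-1/2}Hg(A)^{-1/2}$. Differentiation under the integral sign gives
\[
X=\int_0^\infty P_yH_0P_y\,dy,\qquad
Y=2\int_0^\infty P_yH_0\,\frac{g(A)}{A+\lambda(y)}\,H_0P_y\,dy.
\]
These integrals and those below converge, since $\int\|P_y\|^2dy=g'(\min\sigma(A))$. We set
\[
Z_j=\int_0^\infty P_{d^jy}H_0P_y\,dy,\qquad U_j=Z_j-Z_{j+1}.
\]
Then $Z_0=X$, and a change of variable shows that $Z_{-n}^*=d^nZ_n$. The two sums in (\ref{decomposition}) telescope to $X-Z_n$ and $d^nZ_n-X$, which proves the identity.

Let $\xi$ be any vector, let $\eta$ be a unit eigenvector of $A$ with eigenvalue $t$, and put $v(y)=(H_0P_y\xi\mid\eta)$. Then $(U_j\xi\mid\eta)=\int\Delta_j(y,t)v(y)\,dy$. The Cauchy--Schwarz inequality and Lemma~\ref{bessel} give
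\[
\Bigl|\sum_jc_j(U_j\xi\mid\eta)\Bigr|^2\le\Bigl(\sum_jw_j|c_j|^2\Bigr)\int_0^\infty\frac{g(t)|v(y)|^2}{t+\lambda(y)}\,dy .
\]
As $(c_j)$ is arbitrary, $\sum_j|(U_j\xi\mid\eta)|^2/w_j$ is at most the last integral. Summing over an orthonormal basis of eigenvectors $\eta$, we obtain $\sum_j\|U_j\xi\|^2/w_j\le(Y\xi\mid\xi)/2$.
\end{proof}

\subsection{The type of a factor}

We shall use (\ref{decomposition}) with a different $n$ for each matrix entry of $X$. Weighted decompositions into a row part and a column part are familiar from the operator space Grothendieck theorem \cite{pisier}.

\begin{theorem}\label{type}
A factor satisfying (\ref{growth}) has type $r$ in $\R_+$ for some $r<1$ depending only on $p$. If $p\le1/10$, then it has type $10p$.
\end{theorem}

\begin{proof}
Let $X$, $Y$ and $U_j$ be as in Proposition~\ref{split}, and let $\rho$ be positive definite. In a basis of eigenvectors of $\rho$ we put
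\[
E_{ab}=\rho_b\sum_{j\ge0}\frac{|(U_j)_{ab}|^2}{w_j}+\rho_a\sum_{j<0}\frac{|(U_j^*)_{ab}|^2}{w_j}.
\]
Then $\sum_{a,b}(E_{ab}+E_{ba})=2\sum_j\tr\rho U_j^*U_j/w_j\le\tr\rho Y$. By (\ref{decomposition}) and the Cauchy--Schwarz inequality, $|X_{ab}|^2\le(I_n/\rho_b+J_n/\rho_a)E_{ab}$ for all $n\ge1$, where
\[
I_n=\frac{d^{2n}}{(d^n-1)^2}\sum_{j=0}^{n-1}w_j,\qquad
J_n=\frac1{(d^n-1)^2}\sum_{j=-n}^{-1}w_j.
\]
If $\rho_b/\rho_a=e^\omega$ with $\omega\ge0$, it follows that
\[
E_{ab}+E_{ba}\ge\frac{\rho_a+\rho_b}{I_n+e^\omega J_n}\,|X_{ab}|^2 .
\]
Hence $g$ has type $r<1$, provided that for each $\omega\ge0$ there is an $n$ with
\begin{equation}\label{goal}
\frac{I_n+e^\omega J_n}{1+e^{-\omega}}\le\frac1{\kappa_r(e^{-\omega},1)}=\frac{e^{r\omega}-1}{1-e^{-(1-r)\omega}}.
\end{equation}
Here and below, expressions at $\omega=0$ are understood as limits.

\emph{Arbitrary $p$.} We have $I_n\le Ce^{2\alpha n}$ and $J_n\le Ce^{-n}$, where $C$ depends only on $p$. For $n=\lfloor\omega/(2\alpha+1)\rfloor+1$ the left-hand side of (\ref{goal}) is therefore at most $C(e^{2\alpha}+1)e^{\theta\omega}$, with $\theta=2\alpha/(2\alpha+1)$. For $\theta<r<1$ the right-hand side is at least
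\[
\frac{e^{r\omega}-e^{\theta\omega}}{(1-r)\omega}\ge\frac{r-\theta}{1-r}\,e^{\theta\omega}.
\]
Thus (\ref{goal}) holds when $r$ is sufficiently close to one.

\emph{The case $r=10p$.} We may assume $r<1$, since every factor has type $1$. Then $\alpha\le5p$, so $d^\alpha\le e^r$. Put $\Omega=\omega/(1-e^{-\omega})$ and note that $\Omega\ge\max(1,\omega)$. Since $\log(e^\omega-1)$ is concave,
\[
\frac1{\kappa_r(e^{-\omega},1)}=\frac{e^\omega-1}{e^{(1-r)\omega}-1}-1\ge e^{r\Omega}-1 .
\]
Let $M=(e^{r\Omega}-1)/\Omega$. Convexity of the exponential function gives $p\le M/10$, and $e^{rn}-1\le nM$ for $1\le n\le\Omega$. For such $n$ we obtain $I_n\le M\hat I_n$ and $J_n\le M\hat J_n$, where
\[
\hat I_n=\frac{n+\frac1{10}\sum_{j=0}^{n-1}b_j}{(1-e^{-2n})^2},\qquad
\hat J_n=\frac{n+\frac1{10}\sum_{j=-n}^{-1}b_j}{(e^{2n}-1)^2}.
\]
It remains to find $n\le\Omega$ with
\begin{equation}\label{numeric}
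\hat I_n+e^\omega\hat J_n\le(1+e^{-\omega})\Omega=\omega\coth(\omega/2).
\end{equation}

For $\omega\le3$ we take $n=1$, for which $\hat I_1<1.71$ and $\hat J_1<0.075$. In this range
\[
e^\omega\le1+\omega+1.8\,\omega^2\le3.5+1.9\,\omega^2,\qquad
\omega\coth(\omega/2)\ge2+\omega^2/7.
\]
The first and last of these inequalities need only be checked at $\omega=3$, because $(e^\omega-1-\omega)/\omega^2$ is increasing and
\[
\frac{\omega\coth(\omega/2)-2}{\omega^2}=\sum_{m\ge1}\frac4{\omega^2+4\pi^2m^2}
\]
is decreasing. The left-hand side of (\ref{numeric}) is thus at most $1.98+0.1425\,\omega^2$, which is less than $2+\omega^2/7$.

For $\omega>3$ we take $n=\lfloor\omega\rfloor-1\ge2$. The numerators of $\hat I_n$ and $\hat J_n$ are at most $n+0.44$ and $n+0.11e^{3n}$. This gives $\hat I_n\le n+0.6$ and $\hat J_n\le e^{-n}/8$. With $u=\omega-n\in[1,2]$ we get
\[
\hat I_n+e^\omega\hat J_n\le n+0.6+e^u/8\le n+u=\omega,
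\]
where the second inequality holds at $u=1$ and $u=2$, and by convexity in between. This proves (\ref{numeric}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Statement (i) and the sufficiency in (iii) follow from Theorem~\ref{type} and Corollary~\ref{reduction}. For the rest we observe that if $r_g\le p$ in $(\tau,\infty)$, then (\ref{index}) and the positivity of $g/g'$ give
\begin{equation}\label{shift}
(t-\tau)g'(t)\le p\,g(t)\qquad t>\tau.
\end{equation}
If $g(t)h(s)$ is concave in $\R_+^2$, then $r_g\le1-r_h(1)<1$ by Proposition~\ref{scalar}. This proves the necessity in (iii).

For (ii), let $(A_1,\dots,A_k)$ be in the domain. Since $D$ is open, there is a point $\tau\in D$ with $\tau_i<\min\sigma(A_i)$ for all $i$. The orthant $\tau+\R_+^k$ lies in $D$, so by Proposition~\ref{scalar} the numbers $p_i=\sup_{t>\tau_i}r_{g_i}(t)$ have sum at most $1/10$. By (\ref{shift}) we may apply (i) to the functions $g_i(\tau_i+t)$. Thus $f$ is operator concave in the orthant, and its second derivative at $(A_1,\dots,A_k)$ is negative semi-definite in every direction.
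\end{proof}

\begin{corollary}
Let $\psi$ be operator monotone in $\R_+$ with $t\psi'(t)\le1/10$. Then $A\to\tr\exp(L+\psi(A))$ is concave in positive definite matrices for every Hermitian $L$.
\end{corollary}

\begin{proof}
We may assume that $\psi$ is non-constant. Replacing it by $\psi(t+\delta)-\psi(\delta)$, absorbing the constant in $L$ and letting $\delta\to0$, we may also assume $\psi\ge0$. By Theorem~\ref{type} the factor $1+r\psi$ has type $r$. Hence $\tr\bigl(e^{rL/2}(1+r\psi(A))e^{rL/2}\bigr)^{1/r}$ is concave in $A$. Now let $r\to0$.
\end{proof}

Lieb \cite{lieb} proved this concavity for $\psi=\log$. The bound $t\psi'(t)\le1$ is necessary already for numbers, so the hypothesis is the right one up to the constant.

\section{Appendix}

\begin{theorem}
There is a product $g(t)h(s)$ of two factors which is concave in $\R_+^2$, but not matrix concave of order $(2,1)$.
\end{theorem}

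\begin{proof}
The factor
\[
g(t)=\sum_{j\in\mathbf Z}\frac{2^j\,t}{t+4^j}
\]
satisfies $g(4t)=2g(t)$, so $r_g(4t)=r_g(t)$. The index therefore attains its maximum $r$ at two points $a$ and $b=4a$, and $r<1$ because $g''<0$. By Proposition~\ref{scalar} the product $g(t)s^{1-r}$ is concave.

Suppose that it is matrix concave of order $(2,1)$. With $v=g/g'$ and $\delta\in\R$ we set
\[
A=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
H=\begin{pmatrix}v(a)&\delta\\\delta&v(b)\end{pmatrix},\qquad
\xi=\begin{pmatrix}1\\1\end{pmatrix},
\]
and $\phi(x)=(g(A+xH)\xi\mid\xi)$. Concavity of $\phi(x)s^{1-r}$ gives
\begin{equation}\label{test}
-\phi(0)\phi''(0)\ge(1/r-1)\,\phi'(0)^2 .
\end{equation}
The relation $vg'=g$ implies $v(a)[a,a,b]_g+v(b)[a,b,b]_g=[a,b]_g(1-[a,b]_v)$. The divided difference formulas for the first two derivatives therefore read
\begin{align*}
\phi'(0)&=\phi(0)+2\delta[a,b]_g,\\
-\phi''(0)&=(1/r-1)\phi(0)+4\delta[a,b]_g\bigl([a,b]_v-1\bigr)+O(\delta^2).
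\end{align*}
There is equality in (\ref{test}) for $\delta=0$, so the terms linear in $\delta$ must agree. This means that $[a,b]_v=1/r$. Since $v'\ge1/r$, we get $v'=1/r$ in $[a,b]$. Together with $v(4t)=4v(t)$ this gives $v(t)=t/r$ in $\R_+$, so $g$ is a multiple of $t^r$. That is impossible, because the analytic continuation of $g$ has a pole at $-1$.
\end{proof}

\begin{remark}\rm
Theorem~\ref{general}(ii) fails for bounded domains, whatever the exponent. The index of $g(t)=N+t-1/t$ tends to zero uniformly in $(1,2)$ as $N\to\infty$. Any given positive power of $g(t)g(s)$ is therefore concave in $(1,2)^2$ for large $N$.

Now take a Hermitian $2\times2$ matrix $A$ with spectrum in $(1,2)$ and a non-zero vector $\xi$ which is not an eigenvector. Let $H$ be the orthogonal projection onto the complement of $A^{-1}\xi$. Then $(A+xH)^{-1}\xi=A^{-1}\xi$, so $\phi(x)=(g(A+xH)\xi\mid\xi)$ is affine with slope $(H\xi\mid\xi)>0$. Consequently $\phi(x)g(s)$ is not concave.
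\end{remark}

\begin{remark}\rm
The generalized Hessian matrices used in \cite{hansen} cannot give Theorem~\ref{exact}, since their semi-definiteness is not necessary for operator concavity. For $(ts)^{1/2}$ and the data set $\{1,4\}\times\{1\}$ one finds
\[
H(1,1)=\begin{pmatrix}-1/4&-1/9&1/4\\-1/9&-1/18&1/6\\1/4&1/6&-1/4\end{pmatrix},
\]
and the associated form takes the value $1/36$ in the vector $(0,1,1)$. The conjecture mentioned after \cite[Theorem 3.5]{hansen} thus fails already for Lieb's function.
\end{remark}

\begin{remark}\rm
For $g(t)=(t+1)/(t+\sigma^2)$ with $\sigma>1$, the least constant in (\ref{growth}) is $p=(\sigma-1)/(\sigma+1)$. By Proposition~\ref{operations} the least type of $g$ in $\R_+$ is
\[
r_g(0)=\frac{\sigma^2-1}{\sigma^2+1}=\frac{2p}{1+p^2}.
\]
Taking many such factors with small $p$, we see that the number $1/10$ in Theorem~\ref{general}(i) cannot be raised above $1/2$. We do not know whether every factor satisfying (\ref{growth}) has type $2p/(1+p^2)$.
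\end{remark}

{\footnotesize
\begin{thebibliography}{10}

\bibitem{ando}
T.~Ando.
\newblock Concavity of certain maps on positive definite matrices and applications to Hadamard products.
\newblock {\em Linear Algebra Appl.}, 26:203--241, 1979.

\bibitem{bendat}
J.~Bendat and S.~Sherman.
\newblock Monotone and convex operator functions.
\newblock {\em Trans. Amer. Math. Soc.}, 79:58--71, 1955.

\bibitem{bhatia}
R.~Bhatia.
\newblock {\em Matrix Analysis}.
\newblock Springer, New York, 1997.

\bibitem{carlenlieb}
E.A. Carlen and E.H. Lieb.
\newblock A Minkowski type trace inequality and strong subadditivity of quantum entropy II: convexity and concavity.
\newblock {\em Lett. Math. Phys.}, 83:107--126, 2008.

\bibitem{epstein}
H.~Epstein.
\newblock Remarks on two theorems of E. Lieb.
\newblock {\em Comm. Math. Phys.}, 31:317--325, 1973.

\bibitem{hansen}
F.~Hansen.
\newblock Extensions of Lieb's concavity theorem.
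\newblock {\em J. Stat. Phys.}, 124:87--101, 2006. arXiv:math-ph/0511090.

\bibitem{hiai}
F.~Hiai.
\newblock Concavity of certain matrix trace and norm functions. II.
\newblock arXiv:1507.00853, 2015.

\bibitem{hiaipetz}
F.~Hiai and D.~Petz.
\newblock Convexity of quasi-entropy type functions: Lieb's and Ando's convexity theorems revisited.
\newblock arXiv:1209.0546, 2012.

\bibitem{kirihata}
M.~Kirihata and M.~Yamashita.
\newblock Strengthened convexity of positive operator monotone decreasing functions.
\newblock arXiv:1902.07941, 2019.

\bibitem{kuboando}
F.~Kubo and T.~Ando.
\newblock Means of positive linear operators.
\newblock {\em Math. Ann.}, 246:205--224, 1980.

\bibitem{lieb}
E.H. Lieb.
\newblock Convex trace functions and the Wigner--Yanase--Dyson conjecture.
\newblock {\em Advances in Math.}, 11:267--288, 1973.

\bibitem{neumann}
H.H. Neumann and M.~Yamashita.
\newblock Lieb type convexity for positive operator monotone decreasing functions.
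\newblock arXiv:2106.01095, 2021.

\bibitem{petzhasegawa}
D.~Petz and H.~Hasegawa.
\newblock On the Riemannian metric of $\alpha$-entropies of density matrices.
\newblock {\em Lett. Math. Phys.}, 38:221--225, 1996.

\bibitem{pisier}
G.~Pisier and D.~Shlyakhtenko.
\newblock Grothendieck's theorem for operator spaces.
\newblock {\em Invent. Math.}, 150:185--217, 2002.

\end{thebibliography}
}

\end{document}
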